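# A Classical Electron Passing Through Slits Obeys an Uncertainty Relation (UR) but Forms No Fringes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical point charge passing through a slit in a conducting screen is shown to obey an UR between the slit width and its mechanical momentum, with $e^2/v$ in place of $\hbar$. The relation is derived from the Maxwell equations, to first order in $e^2$, for every speed $v<c$. Its constant is optimal as $v\to0$. To the same order, each slit of an arbitrary system of parallel slits is proved to give a momentum distribution with a single maximum. The nonlinear Coulomb problem is treated without expansion. Its trajectories are shown to be geodesics of a surface of negative curvature, which excludes caustics and gives an UR at every energy.

## 1. Introduction

The title refers to a beam which fills the slits. Each electron in it has a definite trajectory, and is deflected only by its own field reflected from an ideally conducting screen.

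Ignatovich [1] argued that UR are not specific to quantum mechanics (QM), because the Heisenberg inequality holds for any function and its Fourier transform. That argument concerns a wave number, and gives no bound on the mechanical momentum of a classical particle. He also argued qualitatively that an electron in one slit feels a second slit, and suggested that retardation might supply the wavelength needed for a diffraction pattern. He left the corresponding Maxwell and Coulomb problems open. The closest quantitative results we know are restricted to the limit $v=c$ [2].

Here we prove an UR for the mechanical momentum itself. If a fraction $P$ of the electrons passing through a slit of width $a$ acquire transverse momenta in a set of length $\Delta p$, then to first order in $e^2$

$$a\,\Delta p\ \ge\ \left(\frac4\pi+\frac2\gamma\right)\frac{P}{1-P^2}\,\frac{e^2}{v},\tag{1}$$

where $\gamma$ is the Lorentz factor.

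In the second section we find the form of the deflection law for any slits and any speed. In the third section we deduce (1). In the fourth section we show that a second slit does act on the electron, but does not produce the fringes of QM. In the fifth section we treat the nonlinear Coulomb system exactly and compare our results with earlier work. The conclusion lists what is proved and what remains open.

## 2. The problem of classical electrodynamics

We use Gaussian units with $c=1$. The screen is the set $z=0$, $x\in\Sigma$, with $y$ arbitrary. Here $\Sigma$ is the real line from which $N$ bounded open intervals with disjoint closures are removed.

The electron moves in the $z$ direction with speed $0<v<1$, and is aimed at the point $x=b$ of a slit $(a_-,a_+)$. We put

$$a=a_+-a_-,\qquad d_\pm=|b-a_\pm|,\qquad u=\gamma v .$$

To first order in $e^2$ it acquires the momentum

$$p(b)=e\int (E_x-vH_y)\,dt,$$

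where the reflected field is taken on the line $(b,0,vt)$. Sections 2–4 are about this quantity.

### 2.1. Two scalar problems

For complex $m\notin(-\infty,0]$ let $\Lambda=(m-\partial_x^2)^{1/2}$, with Fourier symbol $\lambda$, $\mathrm{Re}\,\lambda>0$. For real $f\in H^1(\Sigma)$ let $\tau_f\in H^{-1/2}$ and $\chi_f\in H^{1/2}$ be supported in $\Sigma$ and satisfy

$$\Lambda^{-1}\tau_f=f,\qquad \Lambda\chi_f=f\qquad\text{inside }\Sigma .$$

By the Lax–Milgram lemma they exist, are unique and are holomorphic in $m$. For $\chi_f$ it is enough that $f\in L^2(\Sigma)$. Define the symmetric bilinear forms

$$\mathcal D_m(f,g)=\int\tau_f\,g\,dx,\qquad \mathcal N_m(f,g)=\int\chi_f\,g\,dx,$$

and write one argument when $f=g$. For $m>0$ we have the usual variational principles

$$\mathcal D_m(f)=\max_\tau\int(2\tau f-\tau\Lambda^{-1}\tau)=\min_{F|_\Sigma=f}\int F\Lambda F,\qquad 
\mathcal N_m(f)=\max_\chi\int(2\chi f-\chi\Lambda\chi),\tag{2}$$

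with $\tau$ and $\chi$ supported in $\Sigma$. Since $\Lambda\ge\sqrt m$, for any extension $F$ of $f$ to the line

$$\sqrt m\,\|f\|^2\le\mathcal D_m(f)\le\|F\|\left(\|F'\|^2+m\|F\|^2\right)^{1/2},\qquad 0\le \mathcal N_m(f)\le\frac{\|f\|^2}{\sqrt m},\tag{3}$$

where all norms are $L^2$ norms.

For complex $m$, reality of $f$ gives $\mathcal D_m(f)=\int|\hat\tau_f|^2/\bar\lambda$ and $\mathcal N_m(f)=\int|\hat\chi_f|^2\bar\lambda$, with the unitary Fourier transform. So for $\mathrm{Im}\,m>0$ we have $\mathrm{Im}\,\mathcal D_m\ge0\ge\mathrm{Im}\,\mathcal N_m$.

Now recall a standard theorem [3]. Let $\psi$ be holomorphic off $(-\infty,0]$ and nonnegative for $m>0$. If $\mathrm{Im}\,\psi\le0$ in the upper half-plane, then $\psi=\mathrm{const}+\int d\beta(T)/(m+T)$ with a nonnegative measure on $[0,\infty)$. If $\mathrm{Im}\,\psi\ge0$ there, then $\psi/m$ has this form. In our case the constants vanish by (3), and

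$$\frac{\mathcal D_m(f)}m=\int\frac{d\alpha_f(T)}{m+T},\qquad \mathcal N_m(f)=\int\frac{d\beta_f(T)}{m+T},\qquad \alpha_f,\ \beta_f\ge0.\tag{4}$$

### 2.2. The reflected field

Let $\sigma$ and $\mathbf j$ be the charge and current on the screen, and $\varphi$, $\mathbf A$ their retarded potentials. Since $A_z=0$, the force on the electron is $-e\,\partial_x\varphi-e\,dA_x/dt$, and the total derivative does not contribute. The retarded kernel integrated along the straight world line gives the potential $\varphi_0$ of a uniformly moving charge. Therefore

$$p(b)=-\int\sigma\,\partial_b\varphi_0\,dx\,dy\,dt,\qquad \varphi_0|_{z=0}=\frac{e\gamma}{\sqrt{(x-b)^2+y^2+u^2t^2}}.\tag{5}$$

The Fourier component $e^{iky-i\omega t}$ of $\varphi_0$ is

$$\frac{2\pi e}{v\kappa}f(x),\qquad f=e^{-\kappa|x-b|},\qquad \kappa^2=k^2+\frac{\omega^2}{u^2}.$$

We select the retarded solution by limiting absorption. In the reflected field we replace $\partial_t$ by $s=\epsilon|\omega|-i\omega$, and let $\epsilon\downarrow0$ at the end.

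With $m=k^2+s^2$, the potentials in the plane of the screen are $\varphi=2\pi\Lambda^{-1}\sigma$ and $\mathbf A=2\pi\Lambda^{-1}\mathbf j$. For the incident potential $f$, the tangential electric field vanishes if

$$(\varphi+f)'+sA_x=0,\qquad ik(\varphi+f)+sA_y=0\qquad\text{inside }\Sigma .$$

Charge is conserved if $s\sigma+j_x'+ikj_y=0$ on the whole line. Substitution, with $\chi''-m\chi=-\Lambda^2\chi$, shows that all three equations are satisfied by

$$2\pi\sigma=\frac{s^2\chi'-k^2\tau}{m},\qquad 2\pi j_x=-s\chi,\qquad 2\pi j_y=-\frac{iks}{m}(\tau+\chi'),$$

where $\tau=\tau_f$ and $\chi=\chi_{f'}$. This field has finite energy, and for $\mathrm{Re}\,s>0$ such a solution is unique by the energy identity. Thus

$$-2\pi\int\sigma g\,dx=\frac{k^2\mathcal D_m(f,g)+s^2\mathcal N_m(f',g')}{m}.$$

Let $g_+=e^{-\kappa|x-a_+|}$ on the part of $\Sigma$ to the right of the slit, and $g_+=0$ on the left part. Define $g_-$ in the mirror way. Then on $\Sigma$

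$$f=e^{-\kappa d_+}g_++e^{-\kappa d_-}g_-,\qquad \partial_bf=\kappa\left(e^{-\kappa d_+}g_+-e^{-\kappa d_-}g_-\right),\qquad g_\pm'=\mp\kappa g_\pm .$$

The mixed terms in (5) cancel because the forms are symmetric, and

$$p=\lim_{\epsilon\downarrow0}\frac{e^2}{2\pi v^2}\iint\frac{dk\,d\omega}{\kappa}\left[Q_+e^{-2\kappa d_+}-Q_-e^{-2\kappa d_-}\right],\qquad 
Q_\pm=\frac{k^2\mathcal D_m(g_\pm)+s^2\kappa^2\mathcal N_m(g_\pm)}{m}.\tag{6}$$

### 2.3. The weights are positive

For $|\omega|>|k|$ the functions $Q_\pm$ contain the waves which travel between the edges, so one could expect oscillations in $p(b)$. To exclude them, put $k=\kappa\cos\theta$, $\omega=u\kappa\sin\theta$, and take the average $\langle\cdot\rangle$ over $\theta$.

For $\omega>0$ we have $m=\kappa^2(\cos^2\theta+\zeta\sin^2\theta)$ with $\zeta=u^2(\epsilon-i)^2$. Negative $\omega$ give the complex conjugate. We use (4), partial fractions in $1/[m(m+T)]$, and the elementary integral

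$$\left\langle\frac{\cos^2\theta}{A\cos^2\theta+B\sin^2\theta}\right\rangle=\frac1{\sqrt A\,(\sqrt A+\sqrt B)}.\tag{7}$$

With $X=T/\kappa^2$ they give

$$\langle Q_\pm\rangle=\mathrm{Re}\left[\int\Phi_\zeta(X)\,d\alpha_{g_\pm}+\int\Psi_\zeta(X)\,d\beta_{g_\pm}\right],$$

$$\Phi_\zeta=\frac1{1-\zeta}\left(1-\sqrt{\frac{X+\zeta}{X+1}}\right),\qquad 
\Psi_\zeta=\frac{\zeta}{(1-\zeta)X}\left(\frac1{\sqrt\zeta}-\sqrt{\frac{X+1}{X+\zeta}}\right).$$

In the limit $\zeta\to-u^2$, which is justified in the next subsection, $1-\zeta\to\gamma^2$ and $\sqrt\zeta$ becomes imaginary. We obtain

$$p(b)=\frac{e^2}{v}\int_0^\infty\left[w_+(\kappa)e^{-2\kappa d_+}-w_-(\kappa)e^{-2\kappa d_-}\right]d\kappa,\tag{8}$$

$$w_\pm=\frac1\gamma\int\left(1-\sqrt{\frac{\max(X-u^2,0)}{X+1}}\right)d\alpha_{g_\pm}+\gamma v^2\int_{X>u^2}\frac1X\sqrt{\frac{X+1}{X-u^2}}\;d\beta_{g_\pm}.\tag{9}$$

**For any parallel slits and any speed, the deflection has the form (8), with nonnegative weights that do not depend on $b$.**

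In the Coulomb problem, where the interaction is instantaneous, the same calculation applies with $s=0$, $\gamma=1$, $u=v$. It gives (8) with

$$w_\pm=\left\langle\mathcal D_{\kappa^2\cos^2\theta}(g_\pm)\right\rangle.\tag{10}$$

### 2.4. Passage to the limit

Extend $g_-$ by the function $F$ which equals $e^{\kappa(x-a_-)}$ for $x\le a_-$, falls linearly to zero over the distance $\min(a,1/\kappa)$, and then stays zero. Extend $g_+$ in the mirror way. By (3) and (4),

$$\int\frac{d\alpha_{g_\pm}}{1+X}=\mathcal D_{\kappa^2}(g_\pm)\le2+(\kappa a)^{-1/2}.$$

The function $(1+X)\Phi_\zeta=\big[1+\sqrt{(X+\zeta)/(X+1)}\big]^{-1}$ converges uniformly in $X\ge0$. This settles the first integral.

The second kernel becomes singular, so we also integrate over $\kappa\in[R,2R]$. The measure $\beta_g$ in (4) is unique, so its value on any bounded set is a nonnegative quadratic form in $g$. The Cauchy inequality then shows that for all $\kappa\in[R,2R]$

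$$\beta_{g_\pm}\le\beta^*\equiv\int_R^{2R}\left(\frac2R\,\beta_{g_\pm}+2R\,\beta_{\partial_\kappa g_\pm}\right)d\kappa .$$

Since $\|g_\pm\|^2\le1/(2\kappa)$ and $\|\partial_\kappa g_\pm\|^2\le1/(4\kappa^3)$, (3) gives $\int d\beta^*/(R^2+T)\le3/(2R^2)$. Also $1/(1+X)\le4R^2/(R^2+T)$. Hence for any function $\Psi$

$$\int_R^{2R}d\kappa\int|\Psi(X)|\,d\beta_{g_\pm}\le6R\,\|\Psi\|_*,\qquad 
\|\Psi\|_*=\sup_{Y\ge0}\int_1^2\left(1+\frac Y{r^2}\right)\left|\Psi\!\left(\frac Y{r^2}\right)\right|dr .$$

The function $(1+X)\Psi_\zeta$ converges uniformly outside every neighborhood of $X=u^2$, and is bounded by $C(1+|X-u^2|^{-1/2})$. Therefore $\|\Psi_\zeta-\Psi_{-u^2}\|_*\to0$. Summation over $R=2^j$, $j\in\mathbb Z$, with the factors $e^{-2Rd_\pm}$, proves (8). It also gives

$$\int_R^{2R}w_\pm\,d\kappa\le C_v\left(R+\sqrt{R/a}\right).\tag{11}$$

All these estimates, including the rate of convergence in $\epsilon$, depend on the screen only through a lower bound for $a$.

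We shall need one consequence. Let screens $\Sigma_j$ coincide with $\Sigma$ on $[-j,j]$, and let each have a slit with left edge $a_-$ and width bounded below. The limit $\Sigma$ may be a half-line. Then for $m>0$ both maxima in (2), with $f=g_-$, converge to those for $\Sigma$. Indeed, weak limits of maximizers are supported in $\Sigma$, and smooth cutoffs of the maximizer for $\Sigma$ are admissible for large $j$.

By (4) and Vitali's theorem the forms also converge for complex $m$. We apply dominated convergence at fixed $\epsilon$, and then use the uniformity in $\epsilon$. It follows that **the integrals $\int w_-e^{-2\kappa d}d\kappa$ converge for every $d>0$**. The same holds for $w_+$.

### 2.5. The half-plane

Let $\Sigma=(-\infty,a_-]$. For $m>0$ write $\Lambda=LL^*$ with $L=(\sqrt m+\partial_x)^{1/2}$. The value of $L^{\pm1}F$ at $x$ depends only on $F$ to the left of $x$, and $L^{\pm1}e^{\kappa x}=(\sqrt m+\kappa)^{\pm1/2}e^{\kappa x}$. Hence $(L^*)^{-1}\tau_{g_-}$ and $L^*\chi_{g_-}$ vanish outside $\Sigma$, and on $\Sigma$ they equal $(\sqrt m+\kappa)^{\pm1/2}g_-$ respectively. Their squared norms are

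$$\mathcal D_m(g_-)=\frac{\kappa+\sqrt m}{2\kappa},\qquad \mathcal N_m(g_-)=\frac1{2\kappa(\kappa+\sqrt m)}.\tag{12}$$

At $\epsilon=0$ this gives $Q_-=v^2/\mu+(1+\mu)/(2\gamma^2)$, where $\mu=(1-\gamma^2\sin^2\theta)^{1/2}$. Averaging the real part, we get

$$p=-\frac{e^2w_\infty}{2vd_-},\qquad w_\infty=\frac1{2\gamma}+\frac{\mathbf E+v^2\mathbf K}{\pi},\tag{13}$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $1/\gamma$. As $v\to1$ we have $|p|\to e^2/(2d_-)$, in agreement with Eqs. (4) and (24) of the first paper in [2].

## 3. UR for a classical electron

Drop the second term of (9). In the first term use $(X-u^2)/(X+1)\le X/(X+\gamma^2)$. By (7),

$$1-\sqrt{\frac X{X+\gamma^2}}=\left\langle\frac{\gamma^2\cos^2\theta}{\gamma^2\cos^2\theta+X}\right\rangle,$$

and so (4) gives

$$w_\pm\ge\frac1\gamma\left\langle\mathcal D_{\gamma^2\kappa^2\cos^2\theta}(g_\pm)\right\rangle.\tag{14}$$

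Only positive $m$ remain here, so we can use (2) and (3). We shall insert the resulting bounds into

$$p'(b)=\frac{2e^2}{v}\int_0^\infty\kappa\left[w_+e^{-2\kappa d_+}+w_-e^{-2\kappa d_-}\right]d\kappa .\tag{15}$$

For an arbitrary screen, (3) gives $w_\pm\ge(2\kappa/\pi)\|g_\pm\|^2>0$, and therefore

$$p'(b)\ge\frac{e^2}{\pi v}\int_\Sigma\frac{dx}{|x-b|^3}.\tag{16}$$

For a single slit, the minimum in (2) is not smaller than for one half-plane alone. Then (12) and (14) give $w_\pm\ge w_0\equiv1/(2\gamma)+1/\pi$, and

$$p'(b)\ge\frac{e^2w_0}{2v}\left(\frac1{d_+^2}+\frac1{d_-^2}\right).\tag{17}$$

Let $b$ be uniformly distributed over the slit. A set of momenta of probability $P<1$ is the image of a set of $b$ of length $Pa$. Since $p$ is increasing, $\Delta p$ is the integral of $p'$ over that set. The integral of the right side of (17) is smallest for the central interval, where it equals

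$$\frac{e^2w_0}{2v}\cdot\frac{8P}{a(1-P^2)} .$$

This proves (1).

To see how good the constant is, let $b$ approach an edge, and take the distance to that edge as the unit of length. The screen then tends to a half-plane, and the term of the far edge vanishes by (11). By Section 2.4, $|p|\,d_\pm\to e^2w_\infty/(2v)$. For the central interval with $P\to1$, the ratio of the two sides of (1) thus tends to $w_\infty/w_0$. The best constant $C(v)$ in (1) therefore satisfies

$$\frac2\gamma+\frac4\pi\ \le\ C(v)\ \le\ \frac2\gamma+\frac4\pi\left(\mathbf E+v^2\mathbf K\right).\tag{18}$$

Both sides tend to $2+4/\pi$ as $v\to0$. In the Coulomb problem, (10) and (12) show in the same way that the best constant is exactly $2+4/\pi$.

Now take any number of slits of width at most $a$, separated by strips of width at least $a$. The integral in (16) is then at least $\frac38(d_+^{-2}+d_-^{-2})$. A set of momenta which receives a fraction $P$ of the whole beam receives at least that fraction from one of the slits. Hence (1) holds for the whole beam, with the constant $3/\pi$.

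For comparison, the Fraunhofer momentum density of QM does not exceed $a/(2\pi\hbar)$, which gives $a\Delta p\ge2\pi\hbar P$. The momentum variance behind a sharp slit is infinite in both theories. That is why we measure the spread by a width, as in [4].

**A classical electron obeys the UR (1) at every speed. Its constant $e^2/v$ comes from the dynamics, with no wave function and no quantum of action.**

## 4. The second slit acts, but gives no fringes

Take the Coulomb weights (10), and close another slit $I$, say on the right. The minimum in (2) acquires an additional constraint, so neither weight decreases.

The weight $w_-$ increases strictly. Otherwise, for some $m>0$, the two problems with data $g_-$ would have the same minimizer $F$, and $F=\Lambda F=0$ on $I$. The function $e^{-|z|\Lambda}F$ solves $(\partial_x^2+\partial_z^2-m)U=0$ off the original screen, and it would have zero Cauchy data on $I$. Being analytic, it would vanish identically, which contradicts $F=g_-$ on $\Sigma$. By (15), $p'$ increases at every point.

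**In the Coulomb problem, opening another slit strictly narrows the beam from the first one: the momenta of any two of its electrons come closer together.**

This confirms the influence predicted in [1] and determines its sign.

We now return to the Maxwell problem and a uniform beam. The momentum density is, up to normalization,

$$\rho(p)=\sum_{j=1}^N\rho_j(p),\qquad \rho_j\big(p(b)\big)=\frac1{p'(b)}\quad\text{for }b\text{ in the }j\text{-th slit}.$$

By (16), $p(b)$ increases from $-\infty$ to $+\infty$ across each slit, and $p'\to\infty$ at the edges. By (15), $p'''>0$. Thus $p'$ is strictly convex and has exactly one minimum.

**Each slit gives a positive distribution with exactly one maximum, whatever the speed and the arrangement of the other slits.**

Suppose that $\rho\ge\rho_0$ at $N+1$ different momenta. At each of them some slit contributes at least $\rho_0/N$, and two of them must share this slit. Between these two momenta its contribution cannot fall below $\rho_0/N$.

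**With two slits there cannot be three bright fringes separated by two minima lower than half of the weakest fringe.**

Finally, fix the widths of the slits and let their mutual distances grow. By Section 2.4, $p(b)$ in each slit tends to that of an isolated slit. By (8) and (11) these functions are holomorphic and locally uniformly bounded for $a_-<\mathrm{Re}\,b<a_+$, so their derivatives converge too.

For an isolated slit the maximum is at $p=0$ by symmetry, and there $\rho_j''=-p'''/(p')^4<0$. So for large distances all $\rho_j$ are strictly concave on one fixed interval around zero, which contains all their maxima. To the left of this interval they all increase, and to the right they all decrease.

**Sufficiently distant slits give a total distribution with exactly one maximum.**

In QM two equal slits at a distance $d$ give the factor $\cos^2(pd/2\hbar)$, and the number of fringes in the central lobe grows with $d$. Retardation does not reproduce this.

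## 5. The nonlinear classical system at arbitrary energy

We now take the Coulomb problem of [1] with the true curved trajectory. Let $G=1/|\mathbf r-\mathbf r'|-H(\mathbf r,\mathbf r')$ be the Green function of the grounded screen, and let $h(x,z)=H(\mathbf r,\mathbf r)>0$. Elimination of the field gives the exact equation for an electron of mass $M$,

$$M\ddot{\mathbf r}=\frac{e^2}{2}\nabla h .\tag{19}$$

### 5.1. Two inequalities for the self-energy

We first show that $\ln h$ is subharmonic. The calculation adapts Yamaguchi's method [5] to a three-dimensional cylinder.

Replace the exterior of the screen by a cylinder along $y$ with a bounded smooth cross-section. In it $G$ decays exponentially in $|y|$. Put $\xi=x+iz$ and $\partial=\partial/\partial\xi$, and place the pole at the point $O$ with $\xi=\eta$, $y=0$. For an arbitrary complex number $\Gamma$, the operator

$$\mathcal L=\partial+\partial_\eta+\Gamma\left[(\xi-\eta)\partial+\tfrac12y\partial_y+\tfrac12\right]$$

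annihilates $1/|\mathbf r-\mathbf r'|$ and maps harmonic functions to harmonic ones. So $U=\mathcal LG=-\mathcal LH$ is harmonic in the whole cylinder. On the boundary $G_y=0$ and $U=\phi\,\partial G$, where $\phi=1+\Gamma(\xi-\eta)$.

Consider the nonnegative integral

$$B=\int\left(4\,\partial\bar U\,\bar\partial U+\bar U_yU_y\right)dV=\int\left(4|\bar\partial U|^2+|U_y|^2\right)dV .$$

Since $U$ is harmonic, we may replace $\bar U$ by $\bar\phi\,\bar\partial G$, which has the same boundary values. Use $4\partial\bar\partial G=-4\pi\delta_O-G_{yy}$ and integrate by parts in the sense of distributions:

$$B=-4\pi\bar\partial U(O)+\int\bar\phi\,\bar\partial(G_yU_y)\,dV=-4\pi\bar\partial U(O)-\bar\Gamma\int G_yU_y\,dV .$$

We have $\nabla^2(yG)=2G_y$. On the boundary, $U$ is the outward normal derivative $G_\nu$ times a factor independent of $y$. Green's formula and integration by parts in $y$ therefore give

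$$\int G_yU_y\,dV=\frac12\oint y\,G_\nu U_y=-\frac14\oint G_\nu U=\pi U(O).$$

By the symmetry of $H$,

$$U(O)=-\partial h-\tfrac12\Gamma h,\qquad \bar\partial U(O)=-\tfrac12\partial\bar\partial h-\tfrac14\Gamma\,\bar\partial h .$$

Hence

$$B=2\pi\,\partial\bar\partial h+\pi\Gamma\,\bar\partial h+\pi\bar\Gamma\,\partial h+\frac\pi2|\Gamma|^2h\ \ge\ 0 .$$

The choice $\Gamma=-2\partial h/h$ gives

$$h\,\nabla^2h\ge|\nabla h|^2.\tag{20}$$

Now exhaust the exterior of the screen by such cylinders. The functions $H$ decrease and are harmonic in both arguments, so they converge with their derivatives. Thus (20) holds for the screen.

For the second inequality let $f(x')=2K_0(|k|\varrho)$, with $\varrho^2=(x-x')^2+z^2$. This is the Fourier transform in $y$ of the Coulomb potential on the screen. The induced charge is $-\tau_f/2\pi$, so $h=(2\pi)^{-2}\int\mathcal D_{k^2}(f)\,dk$. Since $f_{xx}+f_{zz}=k^2f$,

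$$\nabla^2h=\frac1{2\pi^2}\int\left[k^2\mathcal D_{k^2}(f)+\mathcal D_{k^2}(f_x)+\mathcal D_{k^2}(f_z)\right]dk\ \ge\ \frac4{\pi^2}\int_\Sigma\frac{dx'}{\varrho^4}.\tag{21}$$

Here we used (3) and $\int_0^\infty t^3(K_0^2+K_1^2)\,dt=\frac13+\frac23=1$.

### 5.2. The beam is never focused

Let $v$ be the speed at infinity, and put

$$r_0=\frac{e^2}{Mv^2},\qquad n^2=1+r_0h .$$

We need the behavior far from the screen. For $z,z'>0$, subtract from $G$ the Green function of the half-space. The difference is harmonic, vanishes on the metal, and lies between $0$ and $1/z'$ on the slits. By the Poisson formula it is at most $W/(\pi zz')$, where $W$ is the total width of the slits. Hence $h=1/(2|z|)+O(z^{-2})$, and the derivatives of order $j$ of the remainder are $O(|z|^{-2-j})$, uniformly in $x$.

With $q=\dot x/v$, Eq. (19) for large $|z|$ becomes

$$\frac{dx}{dz}=\pm\frac q{\sqrt{n^2-q^2}},\qquad \frac{dq}{dz}=\pm\frac{r_0\,h_x}{2\sqrt{n^2-q^2}}.\tag{22}$$

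The long-range part of $h$ does not depend on $x$. So the usual iteration of the integral form of (22) converges for large $|z|$, together with derivatives in the parameters. On the incoming side one works in the class $x=O(1)$, $q=O(z^{-2})$. On the outgoing side one works in the class $x=O(|z|)$, $\sup|q|<1$.

Thus for every $b$ there is one trajectory with $(x,q)\to(b,0)$ as $z\to-\infty$. Call it *escaping* if it misses the metal and has a final direction not parallel to the screen. The escaping trajectories form an open set. On it the final angle $\vartheta$ is smooth in $b$ and $r_0$, and $x/z\to\tan\vartheta$ together with the derivative in $b$.

Expansion at $r_0=0$ gives $Mv\sin\vartheta=p(b)+O(e^4)$, with the Coulomb function $p$ of Section 2. This holds with all derivatives, uniformly on compact parts of a slit.

By the Maupertuis principle the trajectories are geodesics of the metric $dS^2=n^2(dx^2+dz^2)$. By (20) and (21), its Gaussian curvature $\mathcal K$ satisfies

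$$-\mathcal K=\frac{\nabla^2\ln n}{n^2}=\frac{r_0\nabla^2h+r_0^2\left(h\nabla^2h-|\nabla h|^2\right)}{2n^6}\ \ge\ \frac{r_0\nabla^2h}{2n^6}>0.\tag{23}$$

Let $J\,db$ be the signed normal distance between neighboring trajectories in this metric. It obeys the Jacobi equation $d^2J/dS^2=-\mathcal KJ$, and $J\to1$ as $S\to-\infty$. Near $-\infty$ it is convex and bounded, so $dJ/dS\to0$ there. It follows that $J$ is convex, increasing and greater than $1$ along the whole trajectory.

The density of particles in a tube of trajectories is $1/J$ times the incident density. For an escaping trajectory $J/S\to d\vartheta/db$ as $S\to+\infty$. With $dl$ the ordinary length, we get

$$\frac{d\vartheta}{db}=\int|\mathcal K|\,J\,dS\ \ge\ \frac{r_0}2\int\frac{\nabla^2h}{n^5}\,dl>0.\tag{24}$$

**At every energy and for any parallel slits, the density decreases along every tube of trajectories. There are no caustics, either at a finite distance or in the angular distribution.**

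This includes the trajectories which cross the plane of the screen many times.

### 5.3. UR without expansion

Take a single slit. Call an escaping trajectory *transmitted* if $z\to+\infty$ on it. Let $d$ be the distance from a point to the metal. Comparison with a grounded sphere of radius $d$ gives $h\le1/d$. A half-line of $\Sigma$ starts at the nearest point of the metal, so (21) gives $\nabla^2h\ge4/(3\pi^2d^3)$. Hence

$$\frac{\nabla^2h}{n^5}\ge\frac4{3\pi^2(d+r_0)^3}.$$

If $l$ is counted from a passage through the slit, then $d\le a/2+|l|$. By (24), every transmitted trajectory satisfies

$$\frac{d\vartheta}{db}\ge\frac{8r_0}{3\pi^2(a+2r_0)^2}.\tag{25}$$

It remains to check that different transmitted trajectories have different final angles. The $(x,z)$ plane with two half-lines removed is simply connected, so the Gauss–Bonnet theorem applies inside any simple closed contour. We close contours by segments at $z=\pm Z$. Their lengths are $O(Z)$, and on them $|\nabla\ln n|=O(Z^{-2})$, so their total geodesic curvature vanishes as $Z\to\infty$.

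Since $\mathcal K<0$, a trajectory cannot form a loop. Two trajectories cannot meet, because they would bound a triangle with two right angles in the limit. For transmitted trajectories with $b_1<b_2$, the theorem applied to the quadrilateral between them gives

$$\vartheta(b_2)-\vartheta(b_1)=\iint|\mathcal K|\,n^2\,dx\,dz>0 .$$

Now take a set of forward directions of measure $\Delta\vartheta$. The corresponding final momenta fill a part of the circle $|\mathbf p|=Mv$ of length $\Delta p=Mv\,\Delta\vartheta$. Let $P$ be the flux into these directions divided by the flux incident on the width $a$. Their impact parameters then have total length $Pa$, and integration of (25) gives

$$a\,\Delta p\ \ge\ \frac8{3\pi^2}\,\frac{P}{(1+2r_0/a)^2}\,\frac{e^2}{v}.\tag{26}$$

**The exact nonlinear Coulomb system obeys the UR (26) at every energy.**

### 5.4. Wake fields and the Robin function

In accelerator physics $p(b)$ is called the transverse wake kick. The optical approximation of Stupakov, Bane and Zagorodnov [2] gives it at $v=c$. For one slit their result is $p=\frac12e^2(1/d_+-1/d_-)$, which has the form (8) with $w_\pm=1$. That approximation neglects waves travelling between the edges, whereas (9) contains them to all orders and holds at every speed.

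Sheet beams passing a wedge or a slit were treated in [6]. The radiation of a point charge passing a half-plane was found by Kazantsev and Surdutovich [7]. Section 2.5 is the standard Wiener–Hopf solution of that geometry, and we use it only for comparison. The image force on electrons in narrow slits was measured in [8].

Yamaguchi and Levenberg [5] proved that the logarithm of the self-energy, which is the Robin function up to sign, is plurisubharmonic in pseudoconvex domains of $\mathbb C^n$. Extensions are given in [9]. The idea behind (20), a translation combined with a complex dilation, comes from this work. Negative curvature of the Maupertuis metric was used for scattering by fixed Coulomb centers in [10]. We have not found the representation (8), (9), the relations (1) and (26), or the results of Sections 4 and 5.2 in the literature.

## 6. Conclusion

The thesis of [1] about UR holds in a stronger form than was stated there. Classical electrodynamics itself ties the width of a conducting slit to the spread of the mechanical momentum of a point particle. A second slit does affect the electron, and in the Coulomb problem it narrows the beam. However, to first order in $e^2$, retardation does not produce the two-slit pattern of QM at any speed.

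Our Maxwell results are of first order in $e^2$, and we make no claim about the self-consistent retarded motion at large deflections. For the exact Coulomb motion we have proved an UR and the absence of caustics, but not that there is only one maximum. The best constant within the bounds (18), and the number of maxima for closely spaced slits, also remain open.
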